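\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Conductance of HMC up to the first resonance]{How large is the conductance of Hamiltonian Monte Carlo?\\ Dimension-free bounds up to the first resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangoubi, Pillai and Smith showed that the conductance of ideal Hamiltonian Monte Carlo (HMC) with integration time $T$ is at most a constant times $Th$, where $h$ is the Cheeger constant of the target. We prove the matching lower bound. More generally, we show that one step of HMC and the Langevin diffusion run for time $T^2/2$ have comparable Dirichlet forms. The constants do not depend on the dimension, the potential is only required to have a bounded Hessian, and $T$ may be any time below $\pi/\sqrt L$, where $L$ bounds the Hessian from above. This range is optimal. For short times the ratio of the two forms tends to $1$ at an optimal rate. This solves the first open problem of Mangoubi, Pillai and Smith for bounded Hessians, after a correction of its constant, and we show that the conjectured limit fails in general. As applications we find the decay rate of the spectral gap for every finite mixture of Gaussians of a common small variance, and an Eyring--Kramers formula for HMC. We also prove their conjectured comparison between HMC and Random-Walk Metropolis.
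\end{abstract}
\maketitle

\section{Introduction}

Hamiltonian Monte Carlo samples from a density $\mu\propto e^{-U}$ by drawing a Gaussian momentum and following Hamilton's equations for a time $T$. How much does one such step achieve when $\mu$ has bottlenecks? The main theorem of Mangoubi, Pillai and Smith \cite{MPS} writes the conductance of a set as the flux through its boundary, multiplied by an expectation that discounts repeated crossings. That expectation is at most $1$, so the HMC kernel $K_T$ has conductance $\Phi(K_T)=O(Th)$. The formula gives no lower bound, because it does not say how often trajectories cross back.

Crossing back can cancel all of the flux. For the target $\mathcal N(0,L^{-1}I)$ and $T=\pi/\sqrt L$, the chain jumps from $x$ to $-x$ whatever the momentum, and never leaves a centred ball. We show that, for potentials with bounded Hessian, no target comes close to this behaviour at an earlier time, in any dimension.

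\subsection{Conductance Results}
Suppose that $\|\nabla^2U\|\le M$ and $\nabla^2U\preceq LI$. Write $\rho$ for the spectral gap of a kernel and $\lambda$ for that of the Langevin generator. A consequence of our main result, Theorem \ref{main}, is that
\[
c\,Th\le\Phi(K_T)\le\frac{Th}{\sqrt{2\pi}},\qquad c\,T^2\lambda\le\rho(K_T)\le\frac{T^2\lambda}2\qquad\text{for all }T<\frac{\pi}{\sqrt L},
\]
with $c>0$ depending only on $T\sqrt L$ and $T\sqrt M$. The theorem also determines the conductance of \emph{every} Borel set up to a relative error $7MT^2$, with no unknown crossing factor.

\subsection{Related Work}
The closest lower bound is due to Monmarch\'e \cite{Mon}. He obtains dimension-free rates for ideal HMC, in relative entropy and in $L^2$, when $T\sqrt M\le1/4$, and points out that the threshold for Gaussians is $\pi$. For strongly log-concave targets, Chen and Vempala \cite{CV} found the optimal order of the gap at $T=1/(2\sqrt L)$. Converting a gap bound into a conductance bound gives only order $(Th)^2$. Direct conductance bounds, such as those of \cite{CDWY,CGJ} for Metropolized HMC, use the overlap of nearby transition laws and assume bounds on third derivatives. Resonance can also be avoided by randomizing $T$ \cite{BR,MSWW}; here $T$ is fixed. We know of no earlier dimension-free bound on the whole range $T\sqrt L<\pi$, even for strongly log-concave targets.

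Our upper bounds are elementary, and follow the ideas of \cite{MPS} and of the theory of lifts \cite{EL}. Andrieu and Power \cite{AP} compare Markov chains with the Langevin diffusion through a smooth minorizing kernel. We use that method in Lemma \ref{crude}, where it costs a factor exponential in the dimension. The sources of the tools behind the dimension-free bound are given in Section \ref{sec:main}.

\subsection{Guide to Paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:main} states the main theorem and shows in what sense it is sharp. Section \ref{sec:app} treats multimodal targets, and Section \ref{sec:open} lists what remains open. The proofs are in the appendices.

\section{Algorithms and Notation}\label{sec:notation}

\subsection{Basic Notation}
Throughout, $\mu\propto e^{-U}$ is a probability density on $\R^d$, with $U\in C^2$ bounded below, and $H=\nabla^2U$. We put $\nu=\mu\otimes\mathcal N(0,I)$. Unmarked norms and inner products of functions are those of $L^2(\nu)$, which contains $L^2(\mu)$. The standard normal distribution function is $\Psi$.

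\subsection{Hamiltonian Monte Carlo and Random-Walk Metropolis}
Let $(x_t,p_t)$ solve $\dot x=p$, $\dot p=-\nabla U(x)$ from $(x,p)$, and set $V_tG(x,p)=G(x_t,p_t)$. By Liouville's theorem $V_t$ is a unitary group on $L^2(\nu)$. Its generator is $\cA=p\cdot\nabla_x-\nabla U\cdot\nabla_p$. If $\Pi$ denotes averaging over $p$, the ideal HMC kernel is $K_Tf=\Pi V_Tf$. It is reversible with respect to $\mu$.

The Random-Walk Metropolis (RWM) kernel $Q_\epsilon$ proposes $y\sim\mathcal N(x,\epsilon^2I)$ and accepts it with probability $\min(1,\mu(y)/\mu(x))$.

\subsection{Conductance and the Spectral Gap}
For a $\mu$-reversible kernel $K$, let
\[
\cE(K,f)=\ip f{(I-K)f},\qquad\Phi(K,S)=\frac{\cE(K,\one_S)}{\mu(S)},\qquad\Phi(K)=\inf_{0<\mu(S)\le1/2}\Phi(K,S).
\]
Let $1-\rho(K)$ be the norm of $K$ on functions of mean zero. Then $\rho(K)\le2\Phi(K)$.

The Cheeger constant $h$ is the infimum of $\mu(S)^{-1}\int_{\partial S}\mu$ over smooth sets with $0<\mu(S)\le1/2$. By the coarea formula, it is the best constant in
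\begin{equation}\label{L1}
h\,\inf_{a\in\R}\int|g-a|\,d\mu\le\int|\nabla g|\,d\mu\qquad(g\text{ bounded and Lipschitz}).
\end{equation}
Let $\cL=-\Delta+\nabla U\cdot\nabla$, let $\lambda$ be its spectral gap in $L^2(\mu)$, and let $P_t=e^{-t\cL}$. We compare
\[
\cE_T(f)=\cE(K_T,f)=\tfrac12\|V_Tf-f\|^2\qquad\text{and}\qquad\cD_T(f)=\cE(P_{T^2/2},f).
\]
By the spectral theorem,
\begin{equation}\label{Kfun}
\cI_t(f):=\inf_g\big(\|f-g\|^2+t\|\nabla g\|^2\big)=\Big\langle f,\frac{t\cL}{1+t\cL}f\Big\rangle,\qquad \cI_{T^2/2}\le\cD_T\le2\,\cI_{T^2/2}.
\end{equation}

\section{Conductance of Hamiltonian Monte Carlo}\label{sec:main}

\subsection{Main Comparison Theorem}

\begin{assumption}\label{A}
There are $0<L\le M$ such that $-MI\preceq\nabla^2U\preceq LI$ on $\R^d$.
\end{assumption}

\begin{thm}\label{main}
Let $T>0$ and $f\in L^2(\mu)$.
\begin{enumerate}
\item[(a)] For every target, $\cE_T(f)\le3\,\cI_{T^2/2}(f)\le3\,\cD_T(f)$.
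\item[(b)] Under Assumption \ref{A}, $|\cE_T(f)-\cD_T(f)|\le7MT^2\,\cD_T(f)$.
\item[(c)] Under Assumption \ref{A}, if $T\sqrt L<\pi$, then
\[
\cE_T(f)\ge c\,\cD_T(f)\qquad\text{and}\qquad K_T\succeq(-1+c)I,
\]
where $c>0$ depends only on $T\sqrt L$ and $T\sqrt M$.
\end{enumerate}
\end{thm}

Since $L$ and $M$ may be increased, one value of $c$ serves for all smaller values of $T\sqrt L$ and $T\sqrt M$. Taking $f=\one_S$ compares $\Phi(K_T,S)$ with $\Phi(P_{T^2/2},S)$ for every Borel set $S$.

\begin{cor}[Two-sided conductance bound]\label{cond}
For every target, $\Phi(K_T)\le Th/\sqrt{2\pi}$ and $\rho(K_T)\le T^2\lambda/2$. Under Assumption \ref{A},
\begin{equation}\label{sharp}
\Phi(K_T)\ge\frac{Th}{\sqrt{2\pi}}\,(1-8MT^2-2Th).
\end{equation}
If also $T\sqrt L<\pi$, then $\Phi(K_T)\ge cTh$ and $\rho(K_T)\ge cT^2\lambda$, where $c>0$ depends only on $T\sqrt L$ and $T\sqrt M$.
\end{cor}

Open Problem 1 of \cite{MPS} asks for a proof that $\Phi(K_T)/T\to h/2$ as $T\to0$. The constant there should be the mean of the positive part of a standard normal variable. That is $1/\sqrt{2\pi}$, as the general flux formula of \cite{MPS} also gives. With this correction, Corollary \ref{cond} proves the limit under Assumption \ref{A}, at a rate independent of $d$.

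Both results are proved in Appendix \ref{app:main}. Most of the work is in part (c), which has three steps.
\begin{enumerate}
\item We show that the norm of half a momentum derivative of $V_tG$ is controlled on $[0,T]$ by its values at the two endpoints. This is an estimate of Morawetz type \cite{Mor}. It rests on a Gaussian analogue of the frequency-localized Pestov identity of \cite{PSU,PS}, and it is the only place where $T\sqrt L<\pi$ is used.
\item Analytic perturbation, as in Shneiberg's theorem \cite{Shn}, lowers the order from $1/2$ to some $\beta<1/2$.
\item Averaging a function of $x$ along the flow gains half a derivative, as in velocity averaging \cite{GLPS}. Because $\beta<1/2$, the resulting estimates can be summed over all averaging times, which gives an inequality in $L^2$.
\end{enumerate}

\subsection{Can Assumption \ref{A} Be Removed?}

\begin{prop}\label{counter}
Let $d=1$.
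\begin{enumerate}
\item[(i)] If $U=Lx^2/2$, then $\Phi(K_T)=0$ at $T\sqrt L=\pi$. For $f(x)=x$ we have $\cE_T(f)/\cD_T(f)=1+LT^2/6+O(L^2T^4)$.
\item[(ii)] If $U=|x|^a$ with $a>2$, then $h>0$ but $\Phi(K_T)=0$ for every $T>0$.
\item[(iii)] If $\mu=\frac12\mathcal N(-1,\sigma^2)+\frac12\mathcal N(1,\sigma^2)$ and $T=\sigma$, then $T^2U''\le1$, but $\rho(K_T)/(1-e^{-T^2\lambda/2})\to0$ as $\sigma\to0$.
\end{enumerate}
\end{prop}

By (i), the range in Theorem \ref{main}(c) and the order of the error in (b) are optimal. By (ii), Open Problem 1 is false for general smooth targets, and no polynomial growth of the Hessian can be allowed. Light tails are known to destabilize the leapfrog integrator \cite{LBBG}; in (ii) it is the exact flow that fails. By (iii), the constant in Theorem \ref{main}(c) must depend on $M$.

\section{Examples and Applications}\label{sec:app}

The results of this section, and Proposition \ref{counter}, are proved in Appendix \ref{app:ex}.

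\subsection{Application: Mixtures of Gaussians}
The main example of \cite{MPS} identifies the exponential rate of $\rho(K_\sigma)$ for two equal Gaussians on the line. A comparison with the diffusion handles any number of modes in any dimension.

\begin{thm}\label{mix}
Fix $k\ge2$ distinct points $a_i\in\R^d$ and weights $w_i>0$, and let $\mu=\sum_iw_i\,\mathcal N(a_i,\sigma^2I)$. Let $r$ be the least number such that joining centres at distance at most $r$ gives a connected graph. For each $\tau\in(0,\pi)$,
\[
\log\rho(K_{\tau\sigma})=-\frac{r^2}{8\sigma^2}+O(1/\sigma)\qquad(\sigma\to0).
\]
\end{thm}

\subsection{Application: An Eyring--Kramers Formula}
For a smooth landscape we can find the prefactor as well.

\begin{thm}\label{EK}
Let $W$ be a smooth Morse function on $\R^d$ satisfying the bounds of Assumption \ref{A}, with $W\to\infty$ and $\liminf|\nabla W|>0$ at infinity. Suppose that $W$ has at least two local minima, and that at each critical point of index one the negative eigenvalue of $\nabla^2W$ is $-\omega^2$. Let $\lambda_\sigma$ be the value of $\lambda$ for $\mu\propto e^{-W/\sigma^2}$. If $0<\tau<\pi/\sqrt L$, then
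\[
\rho(K_{\tau\sigma})\sim\frac{\log\cosh(\omega\tau)}{\omega^2}\,\sigma^2\lambda_\sigma\qquad(\sigma\to0).
\]
\end{thm}

Suppose, for instance, that there are two minima, with $W(m_1)<W(m_2)$, and one saddle $z$ of index one. The Eyring--Kramers formula for the diffusion (see \cite{MS}) states that $\sigma^2\lambda_\sigma\sim\omega^2A_\sigma$, where
\[
A_\sigma=\frac1{2\pi}\sqrt{\frac{\det\nabla^2W(m_2)}{|\det\nabla^2W(z)|}}\;e^{-(W(z)-W(m_2))/\sigma^2}.
\]
Hence $\rho(K_{\tau\sigma})\sim\log\cosh(\omega\tau)\,A_\sigma$. The prefactor is quadratic in $\tau$ when $\omega\tau$ is small and nearly linear when it is large. For related formulas for continuous-time samplers, see \cite{LMN}.

\subsection{Application: Comparison with Random-Walk Metropolis}

\begin{thm}\label{RWM}
Suppose that $Q_\epsilon$ accepts with probability at least $\alpha>0$ from every point. Then, for all $T$ and without Assumption \ref{A},
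\[
\rho(K_T)\le\frac{12}\alpha\Big(1+\frac{2T^2}{\alpha^2\epsilon^2}\Big)\rho(Q_\epsilon).
\]
In particular, let $\mu(x)=\sum_{i=1}^kw_i\sigma^{-d}f_i((x-a_i)/\sigma)$, where each $f_i$ is a positive $C^2$ density whose superlevel sets are convex, with bounded ratio of outer to inner radius. If $T$ and $\epsilon$ are proportional to $\sigma$, then $\rho(K_T)\le C\rho(Q_\epsilon)$ with $C$ independent of $\sigma$.
\end{thm}

If the centres are not all equal then $\rho(Q_\epsilon)\to0$. So $\liminf_{\sigma\to0}\log\rho(K_T)/\log\rho(Q_\epsilon)\ge1$ whenever the ratio is defined. This is the conjecture in Open Question 2 of \cite{MPS}, with its level sets read as superlevel sets. For potentials with a bounded or Lipschitz gradient, a comparison of this kind also follows from \cite{AP} and Theorem \ref{main}(a).

\section{Discussion and Open Problems}\label{sec:open}

Below the first resonance, ideal HMC has the same bottlenecks as the Langevin diffusion, set by set. We have treated only isotropic momentum and the exact flow. Two further questions remain.

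\textbf{Open Problem 1.} What is the best constant in Theorem \ref{main}(c)? Ours deteriorates rapidly as $T\sqrt L\to\pi$ or $T\sqrt M\to\infty$.

\textbf{Open Problem 2.} Does $\Phi(K_T)\ge cTh$ hold with $c$ depending only on $T\sqrt L<\pi$? Proposition \ref{counter}(iii) rules this out for the comparison of Dirichlet forms, but not for the conductance.

\appendix
\section{Proofs of the Main Results}\label{app:main}

For $G\in H^1(\nu)$, put $J(t)=V_{-t}\nabla_pV_tG$. The linearized Hamilton equations give
\begin{equation}\label{jac}
J'(t)=V_{-t}\nabla_xV_tG,\qquad J''(t)=-V_{-t}(H\nabla_pV_tG)=-H(x_{-t})J(t).
\end{equation}
If $G=f(x)$, then $J(0)=0$ and $J'(0)=\nabla f$.

\subsection{Proof of Theorem \ref{main}(a) and (b)}
For $g\in H^1(\mu)$,
\begin{equation}\label{lift}
\|V_Tg-g\|\le T\|p\cdot\nabla g\|=T\|\nabla g\|.
\end{equation}
So $\cE_T(f)^{1/2}\le\sqrt2\,\|f-g\|+(T/\sqrt2)\|\nabla g\|$, and (a) follows from Cauchy--Schwarz and \eqref{Kfun}.

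\begin{lemma}\label{duh}
Let Assumption \ref{A} hold. Let $\theta\ge0$ be continuous on $[0,T]$, and set $t_*=\int_0^T\theta$. Suppose that $G=f\in H^1(\mu)$ satisfies $\|\theta(t)J'(t)-J(t)\|\le\delta\,\theta(t)\|\nabla f\|$ on $[0,T]$. Then, for all $g\in L^2(\mu)$,
\[
|\ip g{(K_T-P_{t_*})f}|\le\delta\|\nabla f\|\int_0^{t_*}\|\nabla P_ug\|\,du.
\]
\end{lemma}

\begin{proof}
By density we may take $g\in H^1(\mu)$. We have $\nabla K_tf=\Pi\nabla_xV_tf$ and
\[
\tfrac d{dt}\ip g{K_tf}=-\ip{p\cdot\nabla g}{V_tf}=-\ip{\nabla g}{\nabla_pV_tf}.
\]
With $u(t)=\int_t^T\theta$, it follows that
\[
\tfrac d{dt}\ip{P_{u(t)}g}{K_tf}=\ip{\nabla P_{u(t)}g}{V_t(\theta J'-J)}.
\]
Integrate over $[0,T]$ and change variables to $u$.
\end{proof}

If $MT^2>1$, then (b) follows from (a). Suppose that $MT^2\le1$. By \eqref{jac}, $|J(t)|\le M^{-1/2}\sinh(t\sqrt M)|\nabla f|$. Since $(tJ'-J)'=tJ''$,
\[
|tJ'-J|\le t\Big(\cosh(t\sqrt M)-\frac{\sinh(t\sqrt M)}{t\sqrt M}\Big)|\nabla f|\le\delta t\,|\nabla f|,\qquad\delta=MT^2/e.
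\]
Let $a=(T^2\cL/2)^{1/2}$ and $E=K_T-P_{T^2/2}$. Lemma \ref{duh} with $\theta(t)=t$ gives
\[
|\ip g{Ef}|\le\delta\|af\|\int_0^1\|ae^{-ua^2}g\|\,du.
\]
For $f\in L^2(\mu)$, let $f_0=\one_{[0,1]}(a)f$ and $f_j=\one_{(2^{j-1},2^j]}(a)f$. Set $y_0=\|af_0\|$ and $y_j=\|f_j\|$ for $j\ge1$. Then $\|af_i\|\le2^iy_i$ and $\int_0^1\|ae^{-ua^2}f_j\|\,du\le4\cdot2^{-j}y_j$. As $E$ is self-adjoint we may exchange $i$ and $j$, so
\[
|\ip{f_j}{Ef_i}|\le4\delta\,2^{-|i-j|}y_iy_j.
\]
Summing, $|\ip f{Ef}|\le12\delta\ip f{\min(1,a^2)f}\le\frac{12}{e-1}MT^2\,\cD_T(f)$. This proves (b). \qed

\subsection{Proof of Theorem \ref{main}(c)}
Rescaling $x$, we take $M=1$. In this subsection $C$, and the constants in $\asymp$, depend only on $T$ and $L$. We shall prove, for both signs and all $f\in C_c^\infty(\R^d)$, that
\begin{equation}\label{goal}
\cI_{1/2}(f)\le C\|V_Tf\pm f\|^2.
\end{equation}
This extends to $L^2(\mu)$ by density, and $\cI_{1/2}\asymp\cD_T$. The minus sign gives the first claim of (c). The plus sign and (a) give $\ip f{(I-K_T)f}\le C\ip f{(I+K_T)f}$, which implies the second.

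We may assume that $U\in C^\infty$. Indeed, convolution with a narrow symmetric mollifier preserves Assumption \ref{A} and changes $U$ and $\nabla U$ by uniformly small amounts, so both sides of \eqref{goal} converge.

\subsubsection*{Sobolev norms}
Let $N=-\Delta_p+p\cdot\nabla_p$, which multiplies the Hermite polynomials of degree $n$ in $p$ by $n$. Put
\[
\LL=\cL+N,\quad\Lambda=(2+\LL)^{1/2},\quad D_s=\LL^{1/2}\Lambda^{s-1},\quad\|G\|_s=\|\Lambda^sG\|,\quad[G]_s=\|D_sG\|.
\]
Operators act on vector fields componentwise, and $\nabla=(\nabla_x,\nabla_p)$. Note that $[G]_s\le\|G\|_s$, that $[G]_1=\|\nabla G\|$, and that $[f]_0^2=\cI_{1/2}(f)$.

\begin{lemma}\label{sob}
For $G\in H^1(\nu)$ and $0\le s\le1$,
\begin{gather}
[G]_s\asymp\|\nabla G\|_{s-1},\label{F1}\\
\max\big(\|\nabla_pG\|_{-1/2},\,\|H\nabla_pG\|_{-1/2}\big)\le\|N^{1/4}G\|\le C[G]_{1/2},\label{F2}\\
\|V_tG\|_{\pm s}\le e^{|t|}\|G\|_{\pm s},\qquad[V_tG]_s\le e^{|t|}[G]_s.\label{F3}
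\end{gather}
On functions of mean zero, $B(z)=D_zV_TD_z^{-1}$ is analytic, with norm at most $e^T$, for $0<\operatorname{Re}z<1$.
\end{lemma}

\begin{proof}
We have the standard intertwining $\nabla\LL=(\LL+\mathbf H)\nabla$, where $\mathbf H=\operatorname{diag}(H,I)$ has norm $1$. Hence
\[
[G]_s=\|\nabla\Lambda^{s-1}G\|=\|(\Lambda^2+\mathbf H)^{(s-1)/2}\nabla G\|.
\]
Since $\frac12\Lambda^2\preceq\Lambda^2+\mathbf H\preceq\frac32\Lambda^2$, operator monotonicity of the power $1-s$ gives \eqref{F1}.

For \eqref{F2}, note that $\Lambda^2\succeq N+1$, that $H$ commutes with $N$, and that $\|(N+1)^{-1/4}\nabla_pG\|=\|N^{1/4}G\|$. Also $\Lambda^2\preceq3\LL$ on the subspace where $N\ge1$.

The flow is $e^{|t|}$-Lipschitz, so $\|\nabla V_tG\|\le e^{|t|}\|\nabla G\|$. Interpolation and duality give the first part of \eqref{F3}. The formula $[G]_0^2=\inf_{G'}(\|G-G'\|^2+\frac12\|\nabla G'\|^2)$ gives $[V_tG]_0\le e^{|t|}[G]_0$. Imaginary powers of $\Lambda$ are unitary, so the remaining claims follow from the three-lines theorem applied to $D_zV_tD_z^{-1}$.
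\end{proof}

\subsubsection*{Step 1: half a momentum derivative}

\begin{lemma}\label{mor}
For $G\in H^1(\nu)$,
\begin{gather}
\sup_{0\le t\le T}\|N^{1/4}V_tG\|\le C\big(\|N^{1/4}G\|+\|N^{1/4}V_TG\|\big),\label{M1}\\
\int_0^1\|\Pi V_tG\|_1^2\,dt\le C\|G\|_{1/2}^2.\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
By density we take $G\in C_c^\infty(\R^{2d})$, so that all the series below converge rapidly. Let $a_i=\partial_{p_i}$ and $b_i=\partial_{x_i}$. Their adjoints in $L^2(\nu)$ satisfy $[a_i,a_j^*]=\delta_{ij}$ and $[b_i,b_j^*]=H_{ij}$. Then $\cA=X-X^*$, where $X=\sum_ia_i^*b_i$ raises the Hermite degree by one.

Let $F$ have degree $n$, and put $q=\sum_{i,j}\ip{a_jb_iF}{a_ib_jF}$. The commutation relations and Cauchy--Schwarz give
\[
\|XF\|^2=q+\|\nabla_xF\|^2,\qquad\|X^*F\|^2=q+\ip{\nabla_pF}{H\nabla_pF},\qquad q\le n\|\nabla_xF\|^2.
\]
Therefore
\begin{equation}\label{pestov}
\|X^*F\|^2\le\frac n{n+1}\|XF\|^2+Ln\|F\|^2.
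\end{equation}

Let $G_n$ be the component of $V_tG$ of degree $n$, with $G_{-1}=0$. Define
\[
u_n=XG_{n-1},\quad v_n=X^*G_{n+1},\quad m_n=\|G_n\|^2,\quad j_n=\ip{u_{n+1}}{G_{n+1}}=\ip{G_n}{v_n}.
\]
From $\dot G_n=u_n-v_n$ we get
\[
\dot m_n=2(j_{n-1}-j_n),\qquad\tfrac d{dt}j_n=\ip{u_n-v_n}{v_n}+\ip{u_{n+1}}{u_{n+1}-v_{n+1}}.
\]
For a number $Y\ge3$, set
\[
r_n=\sqrt{n+Y^2},\qquad w_n=r_{n+1}-r_n,\qquad\bar w_n=\frac{w_{n-1}+w_n}2=\frac1{r_{n-1}+r_{n+1}}.
\]
Since $w_n$ decreases, \eqref{pestov} gives
\begin{align*}
\sum_{n\ge0}w_n\tfrac d{dt}j_n&=\sum_{n\ge0}\Big(\bar w_n\big(\|u_n\|^2-\|v_n\|^2\big)+\frac{w_{n-1}-w_n}2\|u_n-v_n\|^2\Big)\\
&\ge\sum_{n\ge1}\Big(\Big(\bar w_n-\frac{n-1}n\bar w_{n-2}\Big)\|u_n\|^2-Ln\bar w_{n-1}m_n\Big).
\end{align*}
Now $\bar w_n/\bar w_{n-2}\ge r_{n-3}/r_{n-1}\ge1-r_{n-3}^{-2}$. So the coefficient of $\|u_n\|^2$ is at least $\bar w_{n-2}(Y^2-3)/(nr_{n-3}^2)$, and
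\begin{equation}\label{current}
2\sum_{n\ge0}w_n\tfrac d{dt}j_n\ge\sum_{n\ge1}\Big(\frac{Y^2-3}{nr_n^3}\|u_n\|^2-\frac{Ln}{r_{n-2}}m_n\Big).
\end{equation}

To prove \eqref{M2}, take $Y=3$. By \eqref{F1},
\[
|j_n|=|\ip{\nabla_xG_n}{\nabla_pG_{n+1}}|\le C\sqrt{n+1}\,\|G_n\|_{1/2}\|G_{n+1}\|_{1/2}.
\]
Thus $|\sum w_nj_n|$ and $\sum\sqrt n\,m_n$ are both at most $C\|G\|_{1/2}^2$ for $0\le t\le1$. Integrate \eqref{current} and keep only $\|u_1\|^2=\|\nabla\Pi V_tG\|^2$ among the positive terms. This gives \eqref{M2}.

To prove \eqref{M1}, we let $Y$ depend on time. Fix $\kappa\in(\sqrt L,\pi/T)$ and put
\[
Y(t)=Y_0\cos\big(\kappa(t-T/2)\big),\qquad\psi(t)=\sum_{n\ge0}(r_n-Y)m_n.
\]
On $[0,T]$ we have $Y\ge Y_0\cos(\kappa T/2)>0$, and $|\dot Y|/Y$ is bounded independently of $Y_0$. Since $\sum m_n$ is constant and $\ddot Y=-\kappa^2Y$,
\[
\ddot\psi+\kappa^2\psi=\sum_n\Big(\frac{\kappa^2n}{r_n}+\frac{n\dot Y^2}{r_n^3}\Big)m_n+4\sum_n\dot w_nj_n+2\sum_nw_n\tfrac d{dt}j_n.
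\]
From $\dot r_n=Y\dot Y/r_n$ we get $4|\dot w_{n-1}j_{n-1}|\le2Y|\dot Y|\,r_{n-1}^{-3}\|u_n\|\sqrt{m_n}$. Insert this and \eqref{current}, and minimize over each $\|u_n\|$:
\[
\ddot\psi+\kappa^2\psi\ge\sum_{n\ge1}\frac{nm_n}{r_n}\left[\kappa^2-L\frac{r_n}{r_{n-2}}-\frac{\dot Y^2}{r_n^2}\Big(\frac{Y^2\,r_n^6}{(Y^2-3)\,r_{n-1}^6}-1\Big)\right].
\]
The bracket is $\kappa^2-L-O(Y_0^{-2})$, uniformly in $n$ and $t$. Fix $Y_0$, depending only on $T$ and $L$, so large that the bracket is positive and $Y\ge3$. Then $(Y^2(\psi/Y)')'\ge0$, so $\psi/Y$ attains its maximum at $0$ or $T$. As $r_n-Y\asymp\sqrt n$, this is \eqref{M1}.
\end{proof}

\subsubsection*{Step 2: lowering the order}

\begin{lemma}\label{obs}
There is $\beta\in(0,1/2)$, depending only on $T$ and $L$, such that for both signs
\[
[G]_\beta\le C\big(\|\nabla_pG\|_{\beta-1}+[V_TG\pm G]_\beta\big),\qquad G\in H^1(\nu).
\]
\end{lemma}

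\begin{proof}
By \eqref{jac}, \eqref{F2} and \eqref{F3}, both $\|J(t)\|_{-1/2}$ and $\|J''(t)\|_{-1/2}$ are at most $e^T\|N^{1/4}V_tG\|$ on $[0,T]$. Moreover
\[
\nabla_pG=J(0),\qquad T\nabla_xG=J(T)-J(0)-\int_0^T(T-t)J''(t)\,dt.
\]
So \eqref{F1} and \eqref{M1} give
\[
[G]_{1/2}\le C\big(\|N^{1/4}G\|+\|N^{1/4}V_TG\|\big).
\]
Adding a constant to $G$ changes none of the seminorms, so we work with functions of mean zero. There $\chi=(N/\LL)^{1/4}$ satisfies $0\preceq\chi\preceq I$ and $\|N^{1/4}G\|\le3^{1/4}\|\chi D_{1/2}G\|$. Since $D_{1/2}$ has dense range, the inequality
\[
\|Z\|\le C\big(\|\chi Z\|+\|\chi B(z)Z\|\big)
\]
holds at $z=1/2$ for every $Z$ of mean zero. By Lemma \ref{sob} and Cauchy's estimate, $\|B(z)-B(1/2)\|\le C|z-1/2|$ for $|z-1/2|\le1/4$. So the inequality persists, with twice the constant, at some $z=\beta<1/2$ depending only on $T$ and $L$. Hence
\[
\|Z\|\le C\big(\|\chi Z\|+\|B(\beta)Z\pm Z\|\big).
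\]
As $\|\chi Z\|^2\le\|Z\|\,\|\chi^2Z\|$, we may replace $\chi$ by $\chi^2$ after increasing $C$. Now take $Z=D_\beta G$, and note that $\|\chi^2Z\|=\|N^{1/2}\Lambda^{\beta-1}G\|\le\|\nabla_pG\|_{\beta-1}$.
\end{proof}

\subsubsection*{Step 3: averaging along the flow}
For $\Omega\ge3$ let
\[
R_\Omega=(I-\cA/\Omega)^{-1}=\int_0^\infty\Omega e^{-\Omega t}V_t\,dt.
\]
This operator commutes with $V_T$, and has norm at most $2$ for each norm and seminorm in \eqref{F3}. If $f\in H^1(\mu)$ and $G=R_\Omega f$, then integrating \eqref{jac} and taking Laplace transforms gives
\begin{equation}\label{res}
\nabla_pG=\Omega^{-1}R_\Omega\nabla_xG,\qquad\nabla_xG=R_\Omega\nabla f-\Omega^{-1}R_\Omega(H\nabla_pG).
\end{equation}

\begin{lemma}\label{avg}
There is $\Omega_0\ge3$, depending only on $T$ and $L$, such that for $\Omega\ge\Omega_0$ and $f\in H^1(\mu)$,
\begin{gather}
[R_\Omega f]_\beta\le C[R_\Omega(V_Tf\pm f)]_\beta,\label{R1}\\
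\|R_\Omega f\|_s\le C\,\Omega^{1/2}\|f\|_{s-1/2}\qquad(|s|\le1/2).\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
Let $G=R_\Omega f$. By \eqref{res} and \eqref{F1}, $\|\nabla_pG\|_{\beta-1}\le C\Omega^{-1}[G]_\beta$. For large $\Omega$ this term can be absorbed in Lemma \ref{obs}, which proves \eqref{R1}.

Applying \eqref{M2} to $V_{-k}F$ for $k=1,2,\dots$ and using \eqref{F3}, we find for any $F\in H^1(\nu)$ that
\[
\|\Pi R_\Omega^*F\|_1^2\le\int_0^\infty\Omega e^{-\Omega t}\|\Pi V_{-t}F\|_1^2\,dt\le C\Omega\|F\|_{1/2}^2.
\]
By duality, \eqref{R2} holds for $s=-1/2$ and all $f\in L^2(\mu)$. Apply this case to the components of $\nabla f$ in \eqref{res}. With \eqref{F1} and \eqref{F2}, we get
\[
[G]_{1/2}\le C\|\nabla G\|_{-1/2}\le C\Omega^{1/2}\|\nabla f\|_{-1}+C\Omega^{-1}[G]_{1/2}.
\]
The last term is absorbed for large $\Omega$. Since $\|\nabla f\|_{-1}\le C\|f\|$ and $\|G\|\le\|f\|$, this is \eqref{R2} for $s=1/2$. The other values of $s$ follow by interpolation.
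\end{proof}

For $0<s<1/2$ define
\[
\Sigma_s(F)^2=\int_{\Omega_0}^\infty\Omega^{-2s}[R_\Omega F]_s^2\,\frac{d\Omega}\Omega.
\]

\begin{lemma}\label{square}
For $f\in H^1(\mu)$ we have $\Sigma_s(f)\asymp[f]_0$ and $[R_{\Omega_0}f]_s\le C[f]_0$. Here the constants may also depend on $s$.
\end{lemma}

\begin{proof}
Let $f_\Omega=\one_{[0,\Omega]}(\Lambda)f$ and $G=R_\Omega f$. By \eqref{F3} and \eqref{R2},
\begin{equation}\label{split}
[G]_s\le2[f_\Omega]_s+C\Omega^{1/2}\|f-f_\Omega\|_{s-1/2}.
\end{equation}
At $\Omega=\Omega_0$ this gives the second claim.

Conversely, applying $\Pi$ to $f=G-\cA G/\Omega$ gives $f=\Pi G+\Omega^{-1}\nabla_x^*Z$, where $Z=\Pi\nabla_pG$. The field $Z$ depends only on the component of $G$ of degree one, so $\|Z\|_s\le C[G]_s$. By \eqref{F1} and duality, $\|\nabla_x^*Z\|_{s-1}\le C\|Z\|_s$. Therefore
\begin{equation}\label{low}
[f_\Omega]_s\le[\Pi G]_s+\|\nabla_x^*Z\|_{s-1}\le C[G]_s.
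\end{equation}
Finally, the spectral theorem and Fubini's theorem give
\[
\int_{\Omega_0}^\infty\Omega^{-2s}[f_\Omega]_s^2\,\frac{d\Omega}\Omega\asymp[f]_0^2,\qquad
\int_{\Omega_0}^\infty\Omega^{1-2s}\|f-f_\Omega\|_{s-1/2}^2\,\frac{d\Omega}\Omega\le\frac{\|f-f_{\Omega_0}\|^2}{1-2s}\le C[f]_0^2.
\]
With \eqref{split} and \eqref{low}, these prove the first claim.
\end{proof}

\subsubsection*{Conclusion}
Let $F=V_Tf\pm f$. Lemma \ref{square} and \eqref{R1} give
\begin{equation}\label{almost}
[f]_0\le C\,\Sigma_\beta(f)\le C\,\Sigma_\beta(F).
\end{equation}
Put $F^\Omega=\Omega\,\partial_\Omega R_\Omega F=(R_\Omega-R_\Omega^2)F$. By Hardy's inequality,
\[
\Sigma_\beta(F)^2\le C[R_{\Omega_0}F]_\beta^2+C\int_{\Omega_0}^\infty\Omega^{-2\beta}[F^\Omega]_\beta^2\,\frac{d\Omega}\Omega.
\]
Let $s$ be the midpoint of $(\beta,1/2)$ and $\vartheta=\beta/s$, so that $[G]_\beta\le\|G\|^{1-\vartheta}[G]_s^\vartheta$ for all $G$. Since $\cA$ is skew-adjoint, the spectral theorem gives
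\[
\|R_{\Omega_0}F\|\le\|F\|,\qquad\int_0^\infty\|F^\Omega\|^2\,\frac{d\Omega}\Omega\le\tfrac12\|F\|^2.
\]
By \eqref{F3}, both $[R_\Omega F]_s$ and $[F^\Omega]_s$ are at most $C[R_\Omega f]_s$. H\"older's inequality and Lemma \ref{square} now yield
\[
\Sigma_\beta(F)\le C\|F\|^{1-\vartheta}\big([R_{\Omega_0}f]_s+\Sigma_s(f)\big)^\vartheta\le C\|F\|^{1-\vartheta}[f]_0^\vartheta.
\]
As $\vartheta<1$, this and \eqref{almost} give $[f]_0\le C\|F\|$, which is \eqref{goal}. \qed

\subsection{Proof of Corollary \ref{cond}}
For bounded Lipschitz $g$, the layer-cake formula and stationarity give
\[
2\Phi(K_T)\inf_a\int|g-a|\,d\mu\le\int|V_Tg-g|\,d\nu\le T\int|p\cdot\nabla g|\,d\nu=T\sqrt{2/\pi}\int|\nabla g|\,d\mu.
\]
So $\Phi(K_T)\le Th/\sqrt{2\pi}$. The bound $\rho(K_T)\le T^2\lambda/2$ follows from \eqref{lift}.

For the lower bounds we use the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}: if $\nabla^2U\succeq-MI$ and $0<\mu(S)<1$, then $|\nabla\Psi^{-1}(P_t\one_S)|^2\le M/(1-e^{-2Mt})$. Let $0<\mu(S)\le1/2$, $u=P_{T^2/2}\one_S$ and $q=\cD_T(\one_S)$. Then
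\[
|\nabla\Psi^{-1}(u)|\le e^{MT^2/4}/T,\qquad\int|u-\one_S|\,d\mu=2q.
\]
Let $\zeta$ be the distribution function with density $\sqrt{\pi/2}\,\Psi(-|r|)$, and put $g=\zeta(\Psi^{-1}(u))$. Since $\min(u,1-u)\le|u-\one_S|$,
\[
\int|\nabla g|\,d\mu\le\sqrt{2\pi}\,e^{MT^2/4}q/T.
\]
Since $\Psi(-|r|)\le\frac12e^{-r^2/2}$, we have $\zeta'\le\frac\pi2\Psi'$, and so $\int|g-\one_S|\,d\mu\le\pi q$. Thus \eqref{L1} gives $h(\mu(S)-\pi q)\le\sqrt{2\pi}\,e^{MT^2/4}q/T$, and
\[
\Phi(P_{T^2/2})\ge\frac{Th}{\sqrt{2\pi}}\cdot\frac{e^{-MT^2/4}}{1+2Th}.
\]
With Theorem \ref{main}(b), this proves \eqref{sharp}. With Theorem \ref{main}(c), it gives $\Phi(K_T)\ge cTh/(1+2Th)$. Part (c) also gives $\rho(K_T)\ge c(1-e^{-T^2\lambda/2})$.

It remains to see that $Th$ and $T^2\lambda$ are bounded. Cheeger's inequality gives $h^2\le4\lambda$. If $\lambda>0$, then $\mu$ has all moments, and integration by parts gives
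\[
1=\operatorname{Cov}_\mu(x^{1},\partial_1U)^2\le\Var_\mu(x^{1})\int\partial_1^2U\,d\mu\le L/\lambda,
\]
where $x^{1}$ is the first coordinate. \qed

\section{Calculations for the Examples}\label{app:ex}

\subsection{Proof of Proposition \ref{counter}}
(i) Here $x_T=x\cos(T\sqrt L)+pL^{-1/2}\sin(T\sqrt L)$. At $T\sqrt L=\pi$, symmetric sets are invariant. For $f(x)=x$ the ratio is $(1-\cos(T\sqrt L))/(1-e^{-LT^2/2})$.

(ii) The target is log-concave, so $h>0$. By scaling, the orbit of energy $E$ has period proportional to $E^{-b}$, where $b=\frac12-\frac1a\in(0,1)$. Let $E_n\to\infty$ be the energy with period $T/n$, and let $S_n=(E_n^{1/a},\infty)$. Only orbits with $E>E_n$ meet $S_n$, each in a single arc. On such an orbit, the time-$T$ flow is a time shift by
\[
T\big(1-(E_n/E)^b\big)\le T(E-E_n)/E_n.
\]
In energy--time coordinates $dx\,dp=dE\,dt$. Hence
\[
\cE_T(\one_{S_n})\le CT\int_{E_n}^\infty e^{-E}\,\frac{E-E_n}{E_n}\,dE=\frac{CTe^{-E_n}}{E_n}.
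\]
Since $\mu(S_n)\asymp E_n^{1/a-1}e^{-E_n}$, we get $\Phi(K_T,S_n)\to0$.

(iii) The bound on $U''$ is a case of \eqref{hessmix} below. We have $\rho(K_\sigma)\le2\Phi(K_\sigma)\le\sigma h\le2\sigma\mu(0)$. Muckenhoupt's criterion \cite{Muc} for a symmetric density gives
\[
\lambda^{-1}\le4\sup_{x>0}\,\mu([x,\infty))\int_0^x\frac{dy}{\mu(y)}\le C\sigma^3e^{1/(2\sigma^2)}\le\frac{C\sigma^2}{\mu(0)}.
\]
So the ratio is $O(\sigma)$. \qed

\subsection{Proof of Theorem \ref{mix}}
Here $T\sqrt M$ is unbounded, so we need a form of Theorem \ref{main}(c) that is explicit in $M$.

\begin{lemma}\label{crude}
Let Assumption \ref{A} hold with $T\sqrt L<\pi$. Put $\ell=\sin(T\sqrt L)/\sqrt L$ and $b=\sinh(T\sqrt M)/\sqrt M$. Then
\[
\cD_T\le4\,(T/\ell)^2\cosh^2(T\sqrt M)\,(b/\ell)^d\,\cE_T.
\]
\end{lemma}

\begin{proof}
The distance $y(t)=|x_t(x,p)-x_t(x,p')|$ satisfies $y''\ge-Ly$ while it is positive. Sturm comparison gives $y(T)\ge\ell|p-p'|$, so $p\mapsto x_T(x,p)$ is a diffeomorphism of $\R^d$. Its derivative has norm at most $b$. Changing variables,
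\[
K_T(x,\cdot)\ge(\ell/b)^d\,\tilde K(x,\cdot),\qquad\tilde K(x,\cdot)=\mathcal N(x_T(x,0),\ell^2I).
\]
The map $x\mapsto x_T(x,0)$ is $\cosh(T\sqrt M)$-Lipschitz. So for bounded $f$, the function $g=\tilde Kf$ satisfies $|\nabla g|^2\le\ell^{-2}\cosh^2(T\sqrt M)\Var_{\tilde K(x,\cdot)}f$. Also
\[
(f-g)^2(x)+\Var_{\tilde K(x,\cdot)}f\le(b/\ell)^d\int(f(x')-f(x))^2K_T(x,dx').
\]
Integrate against $\mu$ and use \eqref{Kfun}.
\end{proof}

For the mixture,
\begin{equation}\label{hessmix}
\nabla^2U(x)=\sigma^{-2}I-\sigma^{-4}\operatorname{Cov}(a_i\mid x),
\end{equation}
where the covariance is under the conditional law of the component $i$. So we may take $L=\sigma^{-2}$ and $M=O(\sigma^{-4})$, and the constant in Lemma \ref{crude} is $e^{O(1/\sigma)}$.

We must also control the negative spectrum. In the proof of Lemma \ref{crude}, use $-g$ as the approximation to $f$, and $f(x')+f(x)$ in place of $f(x')-f(x)$. This gives the same bound with $\ip f{(I+K_T)f}$ in place of $\cE_T(f)$. By Theorem \ref{main}(a), it follows that $I+K_T\succeq e^{-O(1/\sigma)}I$. Together with $\rho(K_T)\le T^2\lambda/2$ and $\lambda\le L$, these bounds give
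\[
\log\rho(K_{\tau\sigma})=\log\lambda+O(1/\sigma).
\]

We bound $\lambda$ below by decomposition, as in \cite{MR}. Let $\mu_i=\mathcal N(a_i,\sigma^2I)$. If $|a_i-a_j|\le r$, then $\int\min(\mu_i,\mu_j)\ge2\Psi(-r/(2\sigma))$, and hence
\[
\Psi(-r/(2\sigma))\,(\mu_if-\mu_jf)^2\le\Var_{\mu_i}f+\Var_{\mu_j}f.
\]
Sum along a spanning tree and use $\Var_{\mu_i}f\le\sigma^2\int|\nabla f|^2d\mu_i$. This gives $\lambda\ge c\sigma^{-2}\Psi(-r/(2\sigma))$.

For the upper bound, split the centres into two nonempty sets $A,A'$ at distance $r$. Let $f$ rise linearly from $0$ to $1$ as $\operatorname{dist}(x,A)$ goes from $r/2-\sigma$ to $r/2$. Its variance is bounded below, and its gradient vanishes within distance $r/2-\sigma$ of every centre. So $\lambda\le\exp(-r^2/(8\sigma^2)+O(1/\sigma))$. \qed

\subsection{Proof of Theorem \ref{EK}}
Rescale so that $U(x)=W(\sigma x)/\sigma^2$, $T=\tau$ and $\lambda=\sigma^2\lambda_\sigma$. Then Assumption \ref{A} holds uniformly in $\sigma$. For small $\sigma$ we have $\lambda>0$, because $\frac14|\nabla U|^2-\frac12\Delta U$ is bounded away from zero at infinity. Cutoff functions around two minima show that $\lambda\to0$. Let $\mathcal V$ be the spectral subspace of $\cL$ for $(0,\sqrt\lambda\,]$. We first show that
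\begin{equation}\label{conc}
\sup_{0\le t\le\tau}\|(H(x_{-t})+\omega^2)\nabla f(x)\|=o(1)\|\nabla f\|\qquad\text{uniformly in }f\in\mathcal V.
\end{equation}

We use Witten's harmonic approximation \cite{Wit}. Take any sequence $\sigma\to0$ and $f\in\mathcal V$ with $\|\nabla f\|=1$, and put $Z=\sqrt\mu\,\nabla f$. Bochner's formula reads
\[
\int\Big(|\nabla Z|^2+\big(\tfrac14|\nabla U|^2-\tfrac12\Delta U\big)|Z|^2+Z\cdot HZ\Big)dx=\|\cL f\|^2\le\sqrt\lambda.
\]
The function $W$ has finitely many critical points $z$, and $|\nabla U(x)|\ge c\min(1/\sigma,\min_z|x-z/\sigma|)$. So $Z$ is bounded in $H^1(dx)$, and its mass is tight around the points $z/\sigma$. Along a subsequence, $Z(z/\sigma+\cdot)\to Z_z$ weakly in $H^1$ and locally in $L^2$, with no loss of total mass.

Choose coordinates in which $\nabla^2W(z)$ is diagonal, with entries $\eta_{z,i}$. The operator $-\partial_y^2+\eta^2y^2/4$ is bounded below by $|\eta|/2$. Lower semicontinuity therefore gives
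\[
\sum_z\sum_j\Big(\eta_{z,j}+\sum_i\max(-\eta_{z,i},0)\Big)\int Z_{z,j}^2\,dx\le0.
\]
Each coefficient is nonnegative. It vanishes only if $z$ has index one and $\eta_{z,j}=-\omega^2$. So $(\nabla^2W(z)+\omega^2)Z_z=0$ for all $z$. A trajectory starting at bounded distance from $(z/\sigma,0)$ stays at bounded distance for time $\tau$, and along it $H\to\nabla^2W(z)$ uniformly. This proves \eqref{conc}.

Let $\theta(t)=\tanh(\omega t)/\omega$, so that $t_*=\omega^{-2}\log\cosh(\omega\tau)$. The field $J_0=\omega^{-1}\sinh(\omega t)\nabla f$ satisfies $\theta J_0'=J_0$. The difference $J-J_0$ has zero initial data and solves
\[
(J-J_0)''=-H(x_{-t})(J-J_0)-(H(x_{-t})+\omega^2)J_0.
\]
By Gronwall's inequality and \eqref{conc}, Lemma \ref{duh} applies to all $f\in\mathcal V$ with $\delta=o(1)$. Cauchy--Schwarz gives $\int_0^{t_*}\|\nabla P_ug\|\,du\le C\cD_\tau(g)^{1/2}$, and $\|\nabla f\|^2\le C\cD_\tau(f)$ on $\mathcal V$. So, by Theorem \ref{main}(c),
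\[
|\ip g{(K_\tau-P_{t_*})f}|\le o(1)\,\cE_\tau(f)^{1/2}\cE_\tau(g)^{1/2}\qquad(f\in\mathcal V,\ g\in L^2(\mu)).
\]
Taking $g=f$ shows that $\cE_\tau(f)=(t_*+o(1))\|\nabla f\|^2$ on $\mathcal V$. Hence $\rho(K_\tau)\le(t_*+o(1))\lambda$.

If $g$ has mean zero and is orthogonal to $\mathcal V$, then $\ip g{(I-P_{t_*})f}=0$, and $\cE_\tau(g)\ge c\sqrt\lambda\|g\|^2$ by Theorem \ref{main}(c). Thus
\[
\cE_\tau(f+g)\ge(1-o(1))\big(\cE_\tau(f)+\cE_\tau(g)\big)\ge(t_*-o(1))\,\lambda\,\|f+g\|^2.
\]
The spectrum of $K_\tau$ stays away from $-1$, again by Theorem \ref{main}(c). So $\rho(K_\tau)\sim t_*\lambda$. \qed

\subsection{Proof of Theorem \ref{RWM}}
We start from an overlap bound of \cite{ALPW}. Let $|x-x'|\le r:=\alpha\epsilon$, with $\mu(x)\ge\mu(x')$. Any proposed point is at least as likely to be accepted from $x'$ as from $x$. The two proposal laws are within $\alpha/\sqrt{2\pi}$ in total variation. So $Q_\epsilon(x,\cdot)$ and $Q_\epsilon(x',\cdot)$ have a common part of mass at least $\alpha/2$.

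For bounded continuous $f$, the triangle inequality in $L^2$ of this common part gives
\[
|f(x)-f(x')|\le\Gamma(x)+\Gamma(x'),\qquad\Gamma(x)^2=\frac2\alpha\int(f(y)-f(x))^2Q_\epsilon(x,dy).
\]
Define
\[
u_t(x)=\max_{|x'-x|\le t}(f-\Gamma)(x'),\qquad g=\frac1r\int_0^ru_t\,dt.
\]
For $t\le r$ we have $|u_t-f|\le\Gamma$, so $|g-f|\le\Gamma$. Since $u_t(x')\le u_{t+|x-x'|}(x)$, the function $g$ is Lipschitz, with $|\nabla g|\le(u_r-u_0)/r\le2\Gamma/r$ almost everywhere. As $\|\Gamma\|^2=4\cE(Q_\epsilon,f)/\alpha$, Theorem \ref{main}(a) gives
\[
\cE_T(f)\le\frac{12}\alpha\Big(1+\frac{2T^2}{r^2}\Big)\cE(Q_\epsilon,f).
\]
The operator $Q_\epsilon$ is positive semidefinite \cite{Bax}, so the comparison of the gaps follows.

For the mixture, write $\mu=\sum w_i\mu_i$. Then $\min(\mu(x),\mu(y))\ge\sum w_i\min(\mu_i(x),\mu_i(y))$, so any value of $\alpha$ valid for all components is valid for $\mu$. By scaling, it is enough to find $\alpha>0$ for each $f_i$ at a fixed step size.

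Let $\kappa$ bound the ratio of the radii. For $x$ outside a compact set, the convex set $\{f_i\ge f_i(x)\}$ has inner radius $R\ge1$ and diameter at most $2\kappa R$. Shrinking an inscribed ball towards $x$ by the factor $1/R$, we find a unit ball in this set with centre within $2\kappa$ of $x$. Every proposal in that ball is accepted. On the remaining compact set, the acceptance probability is continuous and positive. \qed

\end{document}
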